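\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{An elementary proof of the regularity of\\ intrinsically convex $W^{2,2}$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hornung and Vel\v ci\'c proved that a $W^{2,2}$ isometric immersion into $\R^3$ of a smooth
surface of positive Gauss curvature is smooth. We give a short proof of their theorem
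from textbook tools. It needs no graph representation, no theory of mappings of finite
distortion and no regularity theory for the Monge--Amp\`ere equation.
\end{abstract}

\section{Introduction}

A smooth metric of positive Gauss curvature has many $C^1$ isometric immersions into $\R^3$
that are neither convex nor smooth, whereas its $C^2$ isometric immersions are locally convex
and smooth. Hornung and Vel\v ci\'c \cite{HV} showed that immersions of class $W^{2,2}$, the
deformations of finite bending energy in shell theory, behave like the $C^2$ ones. They applied
this to the homogenization of shells. The present note concerns the regularity theorem only.

The proof in \cite{HV} shows that the normal is continuous, deduces from a bi-Lipschitz estimate
that the surface is locally a graph, and then invokes two substantial theories. Convexity of the
graph comes from a theorem of \v Sver\'ak \cite{Sv}, whose proof (see \cite{LMP}) rests on the
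Sto\"\i low factorization of maps with integrable dilatation \cite{IS} and on a convexity criterion
of Ball \cite{Ba}. Smoothness comes from the $W^{2,p}$ and $C^{2,\alpha}$ theory of the
Monge--Amp\`ere equation \cite{NS,Ca,Sch}. For rougher $C^1$ embeddings there are related
results, notably for closed surfaces and caps \cite{CDS,Pa,NN}. These rely on Pogorelov's theory
of surfaces of bounded extrinsic curvature \cite{Po}.

None of these results is used below. We obtain convexity from the gradient flow of height
functions on the mollified surface. For smoothness, a Legendre transform turns the Darboux
equation into a small perturbation of $\Delta w=1$. The transform can be undone because
$|y|^{-2}$ is not locally integrable in the plane.

\section{Smoothness of $W^{2,2}$ surfaces of positive curvature}

We shall prove the following statement, which is \cite[Theorem 2.1]{HV}.

\begin{theorem}\label{thm}
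Let $g$ be a $C^\infty$ Riemannian metric with Gauss curvature $K>0$ on an open set
$U\subset\R^2$. If $u\in W^{2,2}(U,\R^3)$ satisfies $(\D u)^T\D u=g$ almost everywhere,
then $u\in C^\infty(U)$.
\end{theorem}

The proof has three parts, each with its predecessors.

First, the normal is continuous. We shorten the degree argument of \cite{HV}, using the
mollification idea of Schoen and Uhlenbeck \cite{SU}. See \cite{GHP} for a general theorem of
this kind.

Second, the second fundamental form has locally a fixed sign. Here we use a logarithmic
estimate that goes back to \cite{VM,OZ}, and a classical mountain pass argument. Proving convexity
at a dense set of points found by degree theory is an idea that occurs in \cite[Appendix A]{CDS}.
Guerra and Tione \cite{GuT} have studied \v Sver\'ak's problem for $C^{1,1}$ functions, in any
dimension, through their critical points.

Third, we apply a Legendre transform, which is a form of the Lewy--Yuan rotation \cite{Yu}.
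The plan of proving that the transformed function is regular, and then excluding degenerate
points, is taken from work on Lagrangian mean curvature equations \cite{CSY,BS}. In our
setting the exclusion follows directly from $\D^2u\in L^2$.

Besides basic facts about Sobolev functions, convex functions and the area formula, we use
the following standard results.
\begin{enumerate}[(A)]
\item \emph{Degree.} Let $D$ be a disc, $\nu:\ol D\to\Sp$ smooth, and
$\Lambda\subset\Sp\setminus\nu(\pd D)$ open and connected. There is an integer $d$ such that
$\int_D\chi(\nu)\,\nu\cdot(\pd_1\nu\times\pd_2\nu)=d\int_{\Sp}\chi$ for all
$\chi\in C_0^\infty(\Lambda)$. If $d\ne0$, then $\Lambda\subset\nu(D)$.
\item \emph{Jacobians.} If maps of a planar domain into $\R^2$ converge weakly-$*$ in
$W^{1,\infty}$, then their Jacobian determinants converge weakly-$*$ in $L^\infty$.
\item \emph{The Calder\'on--Zygmund inequality} \cite[Corollary 9.10]{GT}. There is $C_0\ge1$ such
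that $\|\D^2q\|_{L^4}\le C_0\|\Delta q\|_{L^4}$ for all compactly supported $q\in W^{2,4}(\R^2)$.
\item \emph{Elliptic bootstrap} \cite[Lemma 17.16]{GT}. A $C^2$ solution of a second order equation
with smooth nonlinearity is smooth, provided that the equation is elliptic at this solution.
\end{enumerate}

\subsection{The normal is continuous}

We write $B_r(x)$ for open discs, $B_r=B_r(0)$, and $|g|=\det g$. The theorem is local, so
it suffices to prove smoothness near the origin. We take $U$ to be a disc about the origin that is
compactly contained in the original domain, and we shrink it when convenient. In particular, $u$ is
Lipschitz. Set
$$
n=|g|^{-1/2}\,\pd_1u\times\pd_2u\in W^{1,2}(U,\Sp),\qquad h=n\cdot\D^2u,\qquad
J=K|g|^{1/2},
$$
and let $\Gamma^\gamma_{\alpha\beta}$ be the Christoffel symbols of $g$. The classical equations
survive in $W^{2,2}$, as was observed in \cite{HV}.

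\begin{lemma}\label{gauss}
Almost everywhere in $U$,
\begin{equation}\label{eq:gauss}
\pd_\alpha\pd_\beta u=\Gamma_{\alpha\beta}^\gamma\pd_\gamma u+h_{\alpha\beta}n,\qquad
\det h=K|g|,\qquad \pd_1n\times\pd_2n=Jn.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\pd_\alpha u\cdot\pd_\beta u=g_{\alpha\beta}$, $n\cdot\pd_\alpha u=0$ and
$|n|^2=1$ once gives the first formula and
$\pd_\alpha n=-h_{\alpha\beta}g^{\beta\gamma}\pd_\gamma u$. The identity
$$
\pd_1^2u\cdot\pd_2^2u-|\pd_1\pd_2u|^2
=\pd_1\pd_2(\pd_1u\cdot\pd_2u)-\tfrac12\pd_1^2|\pd_2u|^2-\tfrac12\pd_2^2|\pd_1u|^2
$$
holds for smooth maps, hence in distributions for $W^{2,2}$ maps. Inserting the first formula
yields
$$
\det h=\pd_1\pd_2g_{12}-\tfrac12\pd_1^2g_{22}-\tfrac12\pd_2^2g_{11}
+g_{\gamma\delta}\big(\Gamma_{12}^\gamma\Gamma_{12}^\delta-\Gamma_{11}^\gamma\Gamma_{22}^\delta\big),
$$
which is Gauss' expression for $K|g|$. Finally,
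$\pd_1n\times\pd_2n=\det(hg^{-1})\,\pd_1u\times\pd_2u=Jn$.
\end{proof}

\begin{proposition}\label{cont}
The normal $n$ has a continuous representative.
\end{proposition}

Throughout the paper we work with the standard mollifications $u_k$ of $u$ at scale $1/k$.

\begin{lemma}\label{moll}
We have $(\D u_k)^T\D u_k\to g$ uniformly on $U$, so $u_k$ is an immersion for large $k$.
Its unit normal $n_k$ and the Jacobian $J_k=n_k\cdot(\pd_1n_k\times\pd_2n_k)$ satisfy
$n_k\to n$ in $W^{1,2}(U)$ and $J_k\to J$ in $L^1(U)$.
If $n$ is continuous, then $n_k\to n$ locally uniformly.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, the mean of $|\D u-\D u_k(x)|^2$ over $B_{1/k}(x)$ is at most
$C\int_{B_{1/k}(x)}|\D^2u|^2$, which tends to zero uniformly in $x$. Thus $\D u_k(x)$ is uniformly
close to $\D u(z)$ for a set of points $z\in B_{1/k}(x)$ of positive measure. This proves both
claims of uniform convergence. In particular, for large $k$ the maps $\D u_k$ and $\D u$ take values in
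a fixed compact set of matrices of rank two. Near this set the normal is a smooth function of the
matrix. Since $\D u_k\to\D u$ in $W^{1,2}$, the remaining claims follow.
\end{proof}

\begin{lemma}\label{cover}
Let $D\Subset U$ be a disc, and let $\Lambda\subset\Sp$ be open, connected and disjoint from
$n_k(\pd D)$ for all large $k$. If $\{x\in D:n(x)\in\Lambda\}$ has positive measure, then
$\Lambda\subset n_k(D)$ for all large $k$. The same holds along any subsequence.
\end{lemma}

\begin{proof}
Since $J>0$, there is $\chi\in C_0^\infty(\Lambda)$ with $\int_D\chi(n)J>0$.
By Lemma \ref{moll}, $\int_D\chi(n_k)J_k>0$ for large $k$. Now apply (A).
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
Fix $x\in U$ and $\eps\in(0,1)$. By Fubini's theorem we can pass to a subsequence such that,
for almost every small $r$, we have $n_k\to n$ in $W^{1,2}(\pd B_r(x))$ and hence uniformly on this
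circle. For these radii
$$
\big(\osc_{\pd B_r(x)}n\big)^2\le2\pi r\int_{\pd B_r(x)}|\D n|^2 .
$$
As $\D n\in L^2$ and $\int_0^1dr/r=\infty$, we can choose one of them such that $D=B_r(x)$
satisfies $\osc_{\pd D}n<\eps$ and $\int_DJ<2\pi$.

Let $e\in n(\pd D)$ and $\Lambda=\{y\in\Sp:|y-e|>\eps\}$. For large $k$ the set $\Lambda$ misses
$n_k(\pd D)$. It is not contained in $n_k(D)$, because its area exceeds $2\pi$, while that of
$n_k(D)$ is at most $\int_D|J_k|<2\pi$. By Lemma \ref{cover}, $|n-e|\le\eps$ almost everywhere in
$D$. So the essential oscillation of $n$ vanishes at every point, which is the claim.
\end{proof}

\subsection{Local convexity}

After rotating $u$ and shrinking $U$, we may assume that $n(0)=e_3$, that $|n-e_3|\le1/8$ on $U$,
and that $n_k\to n$ uniformly on $U$. We write $n=(n^1,n^2,n^3)$.

\begin{proposition}\label{convex}
There is $\rho>0$ such that either $h$ or $-h$ is positive definite almost everywhere in $B_\rho$.
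\end{proposition}

Two lemmas are needed. The first provides a barrier around each point.

\begin{lemma}\label{circle}
Let $x\in U$. Then $n(x)\notin n(\pd B_r(x))$ for almost every small $r>0$.
\end{lemma}

\begin{proof}
The map $F=(n^1-n^1(x),\,n^2-n^2(x))$ is continuous and belongs to $W^{1,2}$. It satisfies
$|F|\le1/4$ and $\det\D F=Jn^3\ge c>0$. For $\eps\in(0,1/4)$ and $p\in\R^2$ with $|p|\le1/4$, put
$$
\psi_\eps(p)=\log\log\frac1{|p|^2+\eps}.
$$
This is the logarithm of a positive superharmonic function, so
$|\D\psi_\eps|^2\le-\Delta\psi_\eps$. Let $X=(\D\psi_\eps)(F)$. The identity
$$
\operatorname{div}\big((\cof\D F)^TX\big)=(\Delta\psi_\eps)(F)\,\det\D F
$$
holds for smooth $F$, hence for our $F$ by mollification. Testing it with $\eta^2$, where
$\eta\in C_0^\infty(U)$ equals $1$ on a disc $B_R(x)$, gives
$$
c\int\eta^2|X|^2\le2\int|\eta X|\,|\D F|\,|\D\eta| .
$$
Hence $\|\eta X\|_{L^2}$ is bounded independently of $\eps$, and so is
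$$
\int_0^R\osc_{\pd B_r(x)}\psi_\eps(F)\,dr\le\int_{B_R(x)}|X|\,|\D F| .
$$
The set $\{F=0\}$ is null, because $\D F=0$ almost everywhere on it. So almost every circle
$\pd B_r(x)$ contains a point where $F\neq0$. If such a circle also contains a zero of $F$, then the
oscillation of $\psi_\eps(F)$ on it tends to infinity as $\eps\to0$. By Fatou's lemma, this happens
only for a null set of radii.
\end{proof}

The second lemma says that, in the absence of saddle points, local extrema are global ones.

\begin{lemma}\label{flow}
Let $0<\rho\le r<R$ and $\delta>0$. Let $f$ be smooth near $\ol B_R$, with
$$
|\D f|\ge\delta\ \text{ on }\ol B_R\setminus B_r,\qquad \osc_{B_\rho}f<\delta(R-r),
$$
and suppose that $\det\D^2f>0$ at all critical points in $\ol B_R$. If $z\in B_\rho$ is a critical
point, then $f-f(z)$ does not change sign on $B_\rho$.
\end{lemma}

\begin{proof}
There are finitely many critical points, and each is a nondegenerate local maximum or minimum.
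We may assume that $z$ is a local minimum and that $f(z)=0$. Let $\Omega$ be $B_\rho$ with the
local maxima removed. This set is open and connected.

Follow the flow $\dot\gamma=-\D f(\gamma)$ from a point of $\Omega$ for as long as it stays in
$B_R$. If the trajectory reaches $\pd B_R$, then $f$ drops by at least $\delta(R-r)$ on the way
across the annulus, and so becomes negative. Otherwise the trajectory converges to a critical point.
This is a local minimum, since $f$ decreases and we did not start at a local maximum.

Therefore $\Omega$ is the disjoint union of the following sets: the set of points whose trajectory
enters $\{f<0\}$, and, for each local minimum $m$ with $f(m)\ge0$, the set $\Omega_m$ of points whose
trajectory converges to $m$. All of these are open, because trajectories depend continuously on
their starting points and nondegenerate minima are attracting. Since $z\in\Omega_z$, we get
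$\Omega=\Omega_z$. Thus $f\ge0$ on $\Omega$, and by continuity on $B_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
\emph{Step 1: the mollified surfaces.}
By Lemma \ref{circle} and continuity, there are $0<r<R$ with $\ol B_R\subset U$ such that
$n\ne\pm e_3$ on $\ol B_R\setminus B_r$. For $e\in\Sp$, the gradient of the height function
$e\cdot u_k$ has length $|e\times n_k|$ in the metric induced by $u_k$. By Lemma \ref{moll} there are
therefore $\delta>0$ and an open neighbourhood $\Lambda_0\subset\Sp$ of $e_3$ such that
$$
|\D(e\cdot u_k)|\ge\delta\quad\text{on }\ol B_R\setminus B_r
$$
for all $e\in\Lambda_0$ and all large $k$. Choose $\rho\in(0,r]$ with
$n(\ol B_\rho)\subset\Lambda_0$ and $\diam u(B_\rho)<\delta(R-r)$. For large $k$, the same two
conditions hold for $n_k$ and $u_k$. Set
$$
Z_k=\{\pm n_k(z):z\in\ol B_R,\ J_k(z)\le0\}.
$$
By the area formula, the area of $Z_k$ is at most
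$2\int_{\{J_k\le0\}}|J_k|\le2\int_U|J_k-J|$, which tends to zero.

At a critical point of $e\cdot u_k$ we have $n_k=\pm e$. The Hessian there is, up to sign, the second
fundamental form of $u_k$, whose determinant has the sign of $J_k$. So Lemma \ref{flow} applies to
$e\cdot u_k$ for every $e\in\Lambda_0\setminus Z_k$. Taking $e=n_k(z)$, we find for large $k$ that
\begin{equation}\label{eq:support}
n_k(z)\cdot(u_k-u_k(z))\ \text{ does not change sign on }B_\rho
\end{equation}
whenever $z\in B_\rho$ and $n_k(z)\notin Z_k$.

\emph{Step 2: the limit.}
Fix $x\in B_\rho$. Lemma \ref{circle} provides arbitrarily small discs $D\Subset B_\rho$ about $x$
with $n(x)\notin n(\pd D)$. For such a disc, Lemma \ref{cover} shows that $n_k(D)$ contains a fixed
open cap about $n(x)$ for all large $k$. Since the area of $Z_k$ tends to zero, there are
$z_k\in D$ with $n_k(z_k)\notin Z_k$. We use \eqref{eq:support} at $z_k$, let $k\to\infty$ along a
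subsequence, and then shrink $D$ to $x$. It follows that $n(x)\cdot(u-u(x))$ does not change sign on
$B_\rho$.

\emph{Step 3: the sign.}
By Step 2, the relatively closed sets
$$
P_\pm=\{x\in B_\rho:\ \pm n(x)\cdot(u-u(x))\ge0\text{ on }B_\rho\}
$$
cover $B_\rho$. They are disjoint, for otherwise $u(B_\rho)$ would lie in a plane, contradicting
$\det h>0$. Hence one of them, say $P_+$, is all of $B_\rho$. For $\xi\in\R^2$ we then have
$$
n(x)\cdot\frac{u(x+t\xi)+u(x-t\xi)-2u(x)}{t^2}\ge0\qquad\text{if }x\pm t\xi\in B_\rho .
$$
As $t\to0$, the left-hand side converges to $\xi\cdot h\xi$ in $L^2_{\rm loc}(B_\rho)$.
So $h\ge0$ almost everywhere, and $\det h>0$ makes it definite.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Replacing $u$ by $-u$ preserves $n$ and reverses $h$, so we may assume that $h>0$ almost
everywhere near the origin. After dilating the coordinates, we may also assume that $K|g|=1$ at the
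origin. For $p\in\R^2$ write $(\Gamma\cdot p)_{\alpha\beta}=\Gamma_{\alpha\beta}^\gamma p_\gamma$ and
$|p|_g^2=g^{\alpha\beta}p_\alpha p_\beta$. The height function $v=e_3\cdot u$ satisfies
\begin{equation}\label{eq:height}
\D^2v-\Gamma\cdot\D v=n^3h,\qquad |\D v|_g^2=1-(n^3)^2 .
\end{equation}
In particular, $\|\D v\|_{L^\infty(B_s)}\to0$ as $s\to0$. Let $\phi(x)=v(x)+\frac12|x|^2$. Then $\phi$
is differentiable at the origin with $\D\phi(0)=0$. After decreasing $\rho$, we have
$B_{2\rho}\subset U$ and $\D^2\phi\ge\frac12I$ almost everywhere in $B_{2\rho}$. Taking determinants in
\eqref{eq:height} gives the Darboux equation
\begin{equation}\label{eq:darboux}
\det\big(\D^2\phi-A(x,\D\phi)\big)=b(x,\D\phi),
\end{equation}
with the smooth coefficients
$$
A(x,y)=I+\Gamma(x)\cdot(y-x),\qquad b(x,y)=K(x)\,|g(x)|\,\big(1-|y-x|_{g(x)}^2\big).
$$
Note that $A(0,0)=I$ and $b(0,0)=1$. Consider the Legendre transform
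$$
w(y)=\max_{x\in\ol B_\rho}\big(x\cdot y-\phi(x)\big).
$$
Since $\phi$ is uniformly convex, $w$ is of class $C^{1,1}$ with $0\le\D^2w\le2I$, and $\D w(y)$ is the
unique maximizer. In particular, $\D w(0)=0$. For symmetric $2\times2$ matrices $W$ define
$$
G(x,y,W)=b\det W-\det(I-AW)=\Tr(AW)+(b-\det A)\det W-1,
$$
where $A$ and $b$ are evaluated at $(x,y)$. The point of the normalizations is that
\begin{equation}\label{eq:laplace}
G(0,0,W)=\Tr W-1 .
\end{equation}

\begin{lemma}\label{legendre}
Almost everywhere in $V=B_{\rho/4}$ we have $G(\D w,y,\D^2w)=0$. Moreover,
\begin{equation}\label{eq:integral}
\sup_{\eps>0}\int_V\frac{(\Delta w)^2}{\eps+\det\D^2w}\,dy<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_k=e_3\cdot u_k+\frac12|x|^2$. These functions are uniformly Lipschitz and converge to $\phi$
uniformly and in $W^{2,2}$. For large $k$ they satisfy $\D^2\phi_k\ge\frac12I$ on $B_\rho$.
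Their Legendre transforms $w_k$, defined like $w$, converge uniformly to $w$, and $W_k=\D^2w_k$
satisfies $0\le W_k\le2I$. Hence $\D w_k\to\D w$ uniformly on $V$. By (B), both $W_k\to\D^2w$ and
$\det W_k\to\det\D^2w$ weakly-$*$ in $L^\infty(V)$.

Since $|\D w|\le\rho/2$ on $V$, the maximizer $x=\D w_k(y)$ lies in the open disc $B_\rho$ for all
$y\in V$ and large $k$. Thus $y=\D\phi_k(x)$, and $y\mapsto x$ is a smooth change of variables with
$$
W_k(y)=\big(\D^2\phi_k(x)\big)^{-1},\qquad dx=\det W_k\,dy .
$$
From $I-AW_k=(\D^2\phi_k-A)W_k$ and \eqref{eq:darboux} we obtain
$$
\int_V|G(\D w_k,y,W_k)|\,dy
\le\int_{B_\rho}\big|b(x,\D\phi_k)-\det\big(\D^2\phi_k-A(x,\D\phi_k)\big)\big|\,dx\to0 .
$$
As $G$ is affine in $(W,\det W)$, the equation for $w$ follows. Similarly,
$\Delta\phi_k=\Tr W_k/\det W_k$ gives
$$
\int_V\frac{(\Tr W_k)^2}{\det W_k}\,dy\le\int_{B_\rho}(\Delta\phi_k)^2\,dx\le C .
$$
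The function $(t,d)\mapsto t^2/(\eps+d)$ is convex on $\R\times[0,\infty)$, so \eqref{eq:integral}
follows by weak lower semicontinuity.
\end{proof}

\begin{lemma}\label{smooth}
The function $w$ is smooth near the origin.
\end{lemma}

\begin{proof}
Let $\theta=1/(2C_0)$, with $C_0$ from (C). By \eqref{eq:laplace} there is a disc $B_{2s}\subset V$ such
that
$$
|\pd_WG(\D w(y),y,W)-I|\le\theta\qquad\text{for }y\in B_{2s}\text{ and }0\le W\le2I .
$$
For a unit vector $\xi$ and $0<t<s$, let $q=(w(\cdot+t\xi)-w)/t\in W^{2,\infty}(B_s)$. Both $q$ and
$\D q$ are bounded independently of $t$. Subtract the equations at $y+t\xi$ and at $y$. Since $\D w$ is
Lipschitz, this gives
$$
|\Delta q|\le\theta|\D^2q|+C\quad\text{almost everywhere in }B_s,
$$
with $C$ independent of $t$. For $\eta\in C_0^\infty(B_s)$, the same inequality holds for $\eta q$ with a
larger constant. By (C) and the choice of $\theta$, the norm $\|\D^2(\eta q)\|_{L^4}$ is bounded
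independently of $t$. Therefore $w\in W^{3,4}_{\rm loc}(B_s)\subset C^2(B_s)$. The equation is elliptic at
$w$, because $\theta\le1/2$, so (D) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemmas \ref{legendre} and \ref{smooth} and by \eqref{eq:laplace}, we have $\Delta w(0)=1$. The
function $\det\D^2w$ is smooth and nonnegative near the origin. If it vanished there, it would be
$O(|y|^2)$. This would contradict \eqref{eq:integral}, since $|y|^{-2}$ is not integrable near the origin
of $\R^2$. Hence $\det\D^2w(0)>0$, and $\D w$ is a smooth diffeomorphism between neighbourhoods of the
origin. The identity
$$
\phi(\D w(y))=y\cdot\D w(y)-w(y)
$$
now shows that $\phi$, and with it $v$, is smooth near the origin.

By \eqref{eq:height}, the positive function $n^3$ and the form $h$ are smooth there as well. The first
equation in \eqref{eq:gauss}, with $n=|g|^{-1/2}\pd_1u\times\pd_2u$, therefore expresses $\D^2u$ as a smooth
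function of $x$ and $\D u$. As $\D u$ is bounded, $u$ is of class $C^{1,1}$ near the origin, and by
induction of class $C^m$ for every $m$.
\end{proof}

We point out that the bound $\det\D^2w=O(|y|^2)$ uses higher derivatives of the metric. The argument thus
proves Theorem \ref{thm} in full, but not the variant for $C^{2,\alpha}$ metrics that is mentioned in
\cite{HV} after its proof.

\begin{thebibliography}{99}

\bibitem{Ba} J.~M. Ball, Strict convexity, strong ellipticity, and regularity in the calculus of
variations, \emph{Math. Proc. Cambridge Philos. Soc.} 87 (1980), 501--513.

\bibitem{BS} A. Bhattacharya and R. Shankar, Optimal regularity for Lagrangian mean curvature type
equations, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{Ca} L.~A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation,
\emph{Ann. of Math.} 131 (1990), 135--150.

\bibitem{CSY} J. Chen, R. Shankar and Y. Yuan, Regularity for convex viscosity solutions of special
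Lagrangian equation, arXiv:1911.05452.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., $h$-principle and rigidity for
$C^{1,\alpha}$ isometric embeddings, arXiv:0905.0370.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second
Order}, Springer, 2001.

\bibitem{GHP} P. Goldstein, P. Haj\l asz and M.~R. Pakzad, Finite distortion Sobolev mappings between
manifolds are continuous, arXiv:1705.05773.

\bibitem{GuT} A. Guerra and R. Tione, Constancy of the index for gradient mappings, arXiv:2506.03906.

\bibitem{HV} P. Hornung and I. Vel\v ci\'c, Regularity of intrinsically convex $W^{2,2}$ surfaces and a
derivation of a homogenized bending theory of convex shells, arXiv:1506.02571; see also
\emph{J. Math. Pures Appl.} 115 (2018), 1--23.

\bibitem{IS} T. Iwaniec and V. \v Sver\'ak, On mappings with integrable dilatation,
\emph{Proc. Amer. Math. Soc.} 118 (1993), 181--188.

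\bibitem{LMP} M. Lewicka, L. Mahadevan and M.~R. Pakzad, The Monge--Amp\`ere constrained elastic theories
of shallow shells, arXiv:1312.0050.

\bibitem{NN} I. Newell and L. Nguyen, Cartan's and Gauss's equations and rigidity theorems for isometric
embeddings in low Sobolev regularity, arXiv:2607.02412.

\bibitem{NS} I.~G. Nikolaev and S.~Z. Shefel', Convex surfaces with positive bounded specific curvature and
a priori estimates for Monge--Amp\`ere equations, \emph{Siberian Math. J.} 26 (1985), 572--586.

\bibitem{OZ} J. Onninen and X. Zhong, Mappings of finite distortion: a new proof for discreteness and
openness, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008), 1097--1102.

\bibitem{Pa} M.~R. Pakzad, Convexity of weakly regular surfaces of distributional nonnegative intrinsic
curvature, arXiv:2206.09224.

\bibitem{Po} A.~V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces}, Amer. Math. Soc., 1973.

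\bibitem{SU} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps,
\emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem{Sch} F. Schulz, \"Uber die Differentialgleichung $rt-s^2=f$ und das Weylsche Einbettungsproblem,
\emph{Math. Z.} 179 (1982), 1--10.

\bibitem{Sv} V. \v Sver\'ak, On regularity for the Monge--Amp\`ere equation without convexity assumptions,
preprint, Heriot-Watt University, 1991.

\bibitem{VM} E. Villamor and J.~J. Manfredi, An extension of Reshetnyak's theorem,
\emph{Indiana Univ. Math. J.} 47 (1998), 1131--1145.

\bibitem{Yu} Y. Yuan, A Bernstein problem for special Lagrangian equations, \emph{Invent. Math.} 150 (2002),
117--125.

\end{thebibliography}

\end{document}
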